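\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Convex bodies with no almost contractive projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we solve, up to a universal constant, a problem of Bosznay and Garay from 1986. We show that there is $c>0$ such that in every dimension $n\ge3$ some normed space satisfies $\|P\|\ge1+c$ for all projections $P$ of rank between $2$ and $n-1$. Dimension-free bounds were previously available for projections of bounded corank, and for projections whose rank and corank both exceed roughly $\sqrt n$. We also find the optimal dependence on the distance to Euclidean space: the space may be taken $(1+\varepsilon)$-Euclidean, with all such projections of norm at least $1+c\varepsilon$. The proof uses contact pairs to reduce the problem to a condition on the range of $P$ alone, and a Gaussian field to meet this condition for all ranges at once. Finally, we give consequences for polytopes and for renormings of Hilbert space.
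\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how closely a projection of a convex body can fit the corresponding section. Let $\mathcal K^n_s$ be the set of origin-symmetric convex bodies in $\R^n$. If $K\in\mathcal K^n_s$ and $P$ is a linear, not necessarily orthogonal, projection onto a subspace $E$, then $PK$ contains $K\cap E$. The least $\lambda$ for which
\[
PK\subset\lambda(K\cap E)
\]
is the norm $\|P\|_K$ of $P$ as an operator on the space with unit ball $K$.

The Hahn--Banach theorem gives a projection of norm one onto every line, so we call $P$ \emph{nontrivial} if $2\le\rank P\le n-1$. Spaces without nontrivial projections of norm one go back to Bohnenblust \cite{Bo}. Bosznay and Garay \cite{BG} proved that for $n\ge3$ they form an open dense subset of the Banach--Mazur compactum, and asked how large the resulting gap can be.

\begin{definition}
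For $n\ge3$ and $K\in\mathcal K^n_s$, let
\[
\sh(K)=\inf\{\|P\|_K: P\text{ is a nontrivial projection}\},
\qquad
\rho_n=\sup_{K\in\mathcal K^n_s}\sh(K)-1.
\]
Following \cite{Ep}, we call $\sh(K)$ the \emph{shadiness constant} of $K$.
\end{definition}

The problem of Bosznay and Garay is to determine $\rho_n$; see \cite{Ko1,Ko2,Ep} for discussions. Their theorem gives $\rho_n>0$. Since every two-dimensional subspace of a real normed space is the range of a projection of norm at most $\frac43$ \cite{CL}, we also have $\rho_n\le\frac13$. For $n=3$, Epperlein \cite{Ep} has shown that $\rho_3\ge0.01$.

In high dimensions, lower bounds have been obtained for particular ranges of the rank. The random spaces of Gluskin \cite{Gl} and Szarek \cite{Sz} have no projections of small norm whose rank and corank are both much larger than $\sqrt{n\log n}$; see the account in \cite{ST}. For projections onto hyperplanes, Kobos \cite{Ko1} obtained the bound $1+(8(n+3)^5)^{-30(n+3)^2}$, and later treated spherical polytopes \cite{Ko2}. The closest result to ours is his recent theorem \cite{Ko3} that for every $k$ there is $c_k>1$ such that, in each dimension $n\ge k+2$, some space has no projection of norm less than $c_k$ with corank between $1$ and $k$. These results do not cover projections of small rank, or of slowly growing corank, and as far as we know it has remained open whether $\rho_n$ tends to zero. We show that it does not.

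\begin{theorem}\label{thm:BG}
There is a universal constant $c>0$ such that $c\le\rho_n\le\frac13$ for every $n\ge3$.
\end{theorem}

Thus the order of magnitude of $\rho_n$ is settled. We do not determine its exact value, and our constant $c$ is small.

The examples need not be far from Euclidean. If $B_2^n\subset K\subset(1+\varepsilon)B_2^n$, then all orthogonal projections have norm at most $1+\varepsilon$. Our main result, which contains Theorem \ref{thm:BG}, says that this obvious estimate can have the right order on all subspaces simultaneously.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ with the following property. For every $n\ge3$ and every $\varepsilon\in(0,1]$ there exists $K\in\mathcal K^n_s$ such that $B_2^n\subset K\subset(1+\varepsilon)B_2^n$ and
\[
\|P\|_K\ge1+c\varepsilon
\]
for every nontrivial projection $P$.
\end{theorem}

Because the dimension does not enter the estimate, we may pass to the limit. Enflo \cite{En} constructed a Banach space whose basis constant is greater than one. We obtain a version of this with the optimal dependence on the distance to Hilbert space.

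\begin{corollary}\label{cor:hilbert}
For every $\varepsilon\in(0,1]$ there is a norm on the real space $\ell_2$ which satisfies $(1+\varepsilon)^{-1}|x|\le\|x\|\le|x|$, and for which every projection of finite rank at least $2$ has norm at least $1+c\varepsilon$. In particular, every Schauder basis of this space has basis constant at least $1+c\varepsilon$.
\end{corollary}

Our approach resembles the treatment of positions of maximal volume by Artstein-Avidan and Putterman \cite{AP}. They split a linear map into an orthogonal part and a positive-definite part. When the first is frozen, the optimization over the second is convex, and its solution is recognized by a linear relation among contact pairs, as in \cite{BR,GLMP}. What remains is a function on the compact group $O_n$, whose minimum defines their saddle-John position. A projection splits in a similar way. Its range $E$ varies in a compact manifold, while for fixed $E$ the choice of the kernel is a convex problem. We use contact pairs of $K\cap E$ and $K$ to dispose of the kernel, and then study the minimum over $E$. No theorem of \cite{AP} is needed in the proofs.

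Removing the kernel leads to the following notion, in which $G$ should be thought of as a perturbation of the sphere of radius $R$.

\begin{definition}
Let $0<b\le\frac14$ and $R\ge4$. An even $C^3$ function $G:\R^n\to\R$ is \emph{$(b,R)$-twisting} if for every subspace $E$ with $2\le\dim E\le n-1$ there are a point $x_0\in E$ with $|x_0|=R$ and unit vectors $v\in E\cap x_0^\perp$, $z\in E^\perp$ such that
\begin{align}
\|D^kG(x)\|&\le1\qquad\text{for }0\le k\le3\text{ and }|x-x_0|\le1,\label{eq:regular}\\
D^2G(x_0)[v,z]&\ge b.\label{eq:twist}
\end{align}
\end{definition}

Condition \eqref{eq:twist} says that when we move inside $E$, the normal to the perturbed sphere turns out of $E$. Note that \eqref{eq:regular} is required only near $x_0$, which is what allows us to obtain the sharp dependence on $\varepsilon$. Theorem \ref{thm:main} follows from two propositions, the first deterministic and the second probabilistic.

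\begin{proposition}\label{prop:body}
Suppose that $R\ge200/b^2$ and that there is a $(b,R)$-twisting function on $\R^n$. Then there exists $K\in\mathcal K^n_s$ with $B_2^n\subset K\subset(1+\frac1{5R^2})B_2^n$ and
\[
\sh(K)\ge1+\Big(\frac{b^2}{2000R}\Big)^2.
\]
\end{proposition}

\begin{proposition}\label{prop:twisting}
There are universal constants $b\in(0,\frac14]$ and $R_0\ge4$ such that for all $n\ge3$ and $R\ge R_0$ there is a $(b,R)$-twisting function on $\R^n$.
\end{proposition}

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and contains three elementary lemmas on matrices. In Section \ref{sec:contact} we associate a body with a twisting function, study the contact pairs of its sections, and prove Proposition \ref{prop:body}. Twisting functions are constructed in Section \ref{sec:field}. In Section \ref{sec:main} we deduce the main results and close with some remarks.

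\section{Preliminaries and some matrix estimates}\label{sec:prelim}

\subsection{Notation and standard facts}
All spaces are real. We write $|\cdot|$ for the Euclidean norm, $B_2^n$ for its unit ball, and $\|\cdot\|_K$ for the norm with unit ball $K\in\mathcal K_s^n$. For a matrix $M$, $\|M\|$ is the Euclidean operator norm and $\|M\|_{HS}$ is the Hilbert--Schmidt norm. The matrix $x\otimes y$ is $xy^T$. The $k$th derivative $D^kG(x)$ is regarded as a $k$-linear form, and $\|D^kG(x)\|$ is the supremum of its absolute value over $k$-tuples of unit vectors; for $k=0$ this is $|G(x)|$. The letters $c,C,C_1,\dots$ denote positive universal constants.

We use the volumetric bound that a subset of a ball of radius $\varrho$ in a $d$-dimensional normed space contains a $\tau$-net with at most $(1+2\varrho/\tau)^d$ points. We also need two facts about centered, separable, almost surely bounded Gaussian processes \cite[Chapter 2]{AT}. The Sudakov--Fernique inequality states that if $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\sup X_t\le\E\sup Y_t$. The concentration inequality states that if $\E X_t^2\le\sigma^2$ for all $t$, then
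\begin{equation}\label{eq:conc}
\mathbb P\big(\sup X_t>\E\sup X_t+u\big)\le e^{-u^2/(2\sigma^2)},\qquad u>0.
\end{equation}

\subsection{Three lemmas on matrices}
None of the following facts is new, but we include the proofs because the absence of dimensional factors is essential. The first says that a projection of Euclidean norm close to one is close to orthogonal.

\begin{lemma}\label{lem:orth}
If $P$ is a projection onto $E\ne\{0\}$ and $z\in E^\perp$ is a unit vector, then $|Pz|^2\le\|P\|^2-1$.
\end{lemma}

\begin{proof}
We may assume that $t=|Pz|>0$. The vector $u=t^{-1}Pz+tz$ satisfies $|u|^2=1+t^2$ and $|Pu|=1+t^2$, so $\|P\|^2\ge1+t^2$.
\end{proof}

The next lemma is Szarek's estimate for nets of the Grassmannian; see the appendix of \cite{Sz}.

\begin{lemma}\label{lem:net}
Let $n=r+s$ with $r,s\ge1$, and let $\tau>0$. There is a family $\mathcal N_r$ of at most $(1+\pi/\tau)^{rs}$ subspaces of $\R^n$ of dimension $r$ such that every $r$-dimensional subspace has the form $UE_0$, with $E_0\in\mathcal N_r$, $U\in O_n$ and $\|U-I\|\le\tau$.
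\end{lemma}

\begin{proof}
For an $s\times r$ matrix $B$, set $U_B=\exp\left(\begin{smallmatrix}0&-B^T\\B&0\end{smallmatrix}\right)\in O_n$. Rotating through the principal angles, we see that every $r$-dimensional subspace equals $U_B\R^r$ for some $B$ with $\|B\|\le\frac\pi2$. For antisymmetric $X,Y$, the identity
\[
e^X-e^Y=\int_0^1e^{tX}(X-Y)e^{(1-t)Y}\,dt
\]
gives $\|e^X-e^Y\|\le\|X-Y\|$. Hence $\|U_BU_{B'}^{-1}-I\|\le\|B-B'\|$. It suffices to take the subspaces $U_{B'}\R^r$, with $B'$ in a $\tau$-net of the operator norm ball of radius $\frac\pi2$.
\end{proof}

The exponent in the third lemma is the number of matrix entries, which will be comparable to a large multiple of the exponent $rs$ above.

\begin{lemma}\label{lem:small}
Let $M_1,\dots,M_h$ be jointly Gaussian $p\times s$ matrices, where $\max(p,s)\ge\frac n3$. Suppose that the covariance matrix of their $hps$ entries is at least $\frac1nI$. Then
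\[
\mathbb P\Big(\max_j\|M_j\|\le\frac1{25}\Big)\le e^{-2hps}.
\]
\end{lemma}

\begin{proof}
Put $q=ps$. If $\|M_j\|\le\frac1{25}$, then
\[
\|M_j\|_{HS}^2\le\frac{\min(p,s)}{625}\le\frac{3q}{625n}.
\]
The joint density of the entries is at most $(n/2\pi)^{hq/2}$, and a Euclidean ball of radius $\varrho$ in $\R^q$ has volume at most $(2\pi e\varrho^2/q)^{q/2}$. The probability is therefore at most $(3e/625)^{hq/2}$, and $3e/625<e^{-4}$.
\end{proof}

\section{Contact pairs of a section}\label{sec:contact}

Let $K\in\mathcal K^n_s$ and let $E$ be a subspace. By a \emph{contact pair} of $K\cap E$ and $K$ we mean a pair $(x,y)$ in which $x\in E\cap\partial K$ and $y$ is an outer normal to $K$ at $x$. One usually normalizes $y$ so that $\ip xy=1$, but here it is more convenient not to.

If $K$ is smooth and $P$ is a projection of norm one onto $E$, then $y$ is orthogonal to $\ker P$ for every contact pair. Consequently, a linear combination of such normals which is orthogonal to $E$ must vanish. This observation is classical (see the survey \cite{Ra}), and in this section we give a quantitative form of it which involves only two contact pairs.

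Throughout the section, $G$ is a $(b,R)$-twisting function and $R\ge200/b^2$. Let $\overline G=\max(-1,\min(G,1))$, and define
\begin{equation}\label{eq:body}
V(x)=\frac{|x|^2}2+\frac{\overline G(x)}{20},\qquad
K=\conv\Big\{x:V(x)\le\frac{R^2}2\Big\}.
\end{equation}
Since $V$ is even and continuous and $|\overline G|\le1$, we have $K\in\mathcal K^n_s$ and
\begin{equation}\label{eq:balls}
r_-B_2^n\subset K\subset r_+B_2^n,\qquad r_\pm^2=R^2\pm\frac1{10},\qquad
\frac{r_+}{r_-}\le1+\frac1{5R^2}.
\end{equation}
The function $V$ need not be convex. We first check that near a point where \eqref{eq:regular} holds, its level surface nevertheless lies on the boundary of $K$.

\begin{lemma}\label{lem:local}
Let $|x_0|=R$ and suppose that \eqref{eq:regular} holds. Let $x$ satisfy $|x-x_0|\le\frac12$ and $V(x)=R^2/2$, and put $y=x+\frac1{20}\nabla G(x)$. Then:
\begin{enumerate}
\item $\|x\|_K=1$, and $y$ is an outer normal to $K$ at $x$.
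\item If $|h|\le\frac12$ and $\ip yh+|h|^2\le0$, then $x+h\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in\R^n$, set
\[
W(h)=V(x+h)-V(x)-\ip yh
=\frac{|h|^2}2+\frac{\overline G(x+h)-G(x)-\ip{\nabla G(x)}h}{20}.
\]
If $|h|\le\frac12$, the segment $[x,x+h]$ lies in the unit ball around $x_0$, where $\overline G=G$ and $\|D^2G\|\le1$. Taylor's formula gives $0\le W(h)\le|h|^2$, and the upper bound proves (2). If $|h|\ge\frac12$, then
\[
W(h)\ge\frac{|h|^2}2-\frac{2+|h|}{20}\ge0.
\]
Thus $W\ge0$ everywhere, so $V(x')\le R^2/2$ implies $\ip y{x'}\le\ip yx$. The last inequality extends to all $x'\in K$. As $x\in K$ and $y\ne0$, this proves (1).
\end{proof}

At these contact pairs, the normals are almost orthogonal to the kernel of any almost contractive projection. Set
\[
\lambda=\frac{b^2}{2000},\qquad \eta=\frac{\lambda^2}{R^2}.
\]

\begin{lemma}\label{lem:kernel}
Let $x,y$ be as in Lemma \ref{lem:local}, and let $P$ be a projection with $Px=x$ and $\|P\|_K\le1+\eta$. Then $|\ip yw|\le12\lambda|w|$ for every $w\in\ker P$.
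\end{lemma}

\begin{proof}
We may assume $|w|=1$. Put $h=2\eta x-\lambda w$. Since $|x|,|y|\le2R$, we have
\[
|h|\le\frac{4\lambda^2}R+\lambda\le2\lambda\le\frac12.
\]
Now $P(x+h)=(1+2\eta)x$ has norm $1+2\eta>\|P\|_K$, so $x+h\notin K$. By part (2) of Lemma \ref{lem:local},
\[
0<\ip yh+|h|^2\le8\eta R^2-\lambda\ip yw+4\lambda^2=12\lambda^2-\lambda\ip yw.
\]
Applying this also to $-w$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:body}]
Dilating a body does not change operator norms. By \eqref{eq:balls}, it is therefore enough to show that $\sh(K)\ge1+\eta$ for the body \eqref{eq:body}, and then to pass to $r_-^{-1}K$. Suppose that $P$ is a nontrivial projection with $\|P\|_K\le1+\eta$. Let $E$ be its range, and let $x_0,v,z$ be given by the definition of a twisting function.

We begin by producing two contact pairs, one on each side of $x_0$. Since $v\perp x_0$, at the point $x=(1+\sigma)x_0\pm bv$ we have
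\[
V(x)-\frac{R^2}2=\sigma R^2+\frac{\sigma^2R^2+b^2}2+\frac{\overline G(x)}{20}.
\]
This is negative for $\sigma=-R^{-2}$ and positive for $\sigma=R^{-2}$. Hence there are $x_+,x_-\in E$ with
\[
V(x_\pm)=\frac{R^2}2,\qquad |x_\pm-(x_0\pm bv)|\le\frac1R.
\]
In particular $|x_\pm-x_0|\le\frac12$, so Lemmas \ref{lem:local} and \ref{lem:kernel} apply to $x_\pm$ and $y_\pm=x_\pm+\frac1{20}\nabla G(x_\pm)$. Let $\Delta=y_+-y_-$. By \eqref{eq:regular}, $|\Delta|\le2$.

We estimate $\ip\Delta z$ in two ways. Taylor's formula, together with \eqref{eq:regular} and \eqref{eq:twist}, gives
\[
\ip{\nabla G(x_0+bv)-\nabla G(x_0-bv)}z\ge2b\,D^2G(x_0)[v,z]-b^2\ge b^2.
\]
Replacing $x_0\pm bv$ by $x_\pm$ changes the left-hand side by at most $2/R$. Since $x_\pm\perp z$, we obtain
\begin{equation}\label{eq:lower}
\ip\Delta z\ge\frac{b^2}{20}-\frac1{10R}.
\end{equation}

On the other hand, \eqref{eq:balls} bounds the Euclidean norm of $P$:
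\[
\|P\|\le(1+\eta)\Big(1+\frac1{5R^2}\Big)\le1+\frac1{R^2}.
\]
Thus $|Pz|\le2/R$ by Lemma \ref{lem:orth}. The vector $w=z-Pz$ lies in $\ker P$ and satisfies $|w|\le2$, so by Lemma \ref{lem:kernel},
\begin{equation}\label{eq:upper}
\ip\Delta z=\ip{y_+}w-\ip{y_-}w+\ip\Delta{Pz}\le48\lambda+\frac4R.
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} and using $R\ge200/b^2$, we get
\[
0.05\,b^2\le48\lambda+\frac{4.1}R\le0.024\,b^2+0.0205\,b^2,
\]
a contradiction.
\end{proof}

\section{Twisting functions}\label{sec:field}

\subsection{An informal outline}
We first describe the count behind Proposition \ref{prop:twisting}; nothing in this subsection is used in the proof. Let $E$ have dimension $r$ and codimension $s$. Condition \eqref{eq:twist} asks that a block of the Hessian of size $(r-1)\times s$ should not be small. One side of this block has length at least $n/3$, so if its entries are Gaussian with variance of order $1/n$, its operator norm is small only with probability $e^{-crs}$. This is too weak for a union bound over a net of the Grassmannian, which has about $R^{rs}$ elements. However, $E$ contains a circle of radius $R$, on which we can make $m\approx\sqrt R$ almost independent trials. The probability then drops to $e^{-cmrs}$, which suffices once $R$ exceeds a universal constant.

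Playing a small-ball estimate against a net in this way is Gluskin's method \cite{Gl}. The Gaussian field to which we apply it is a standard model of a random energy landscape; see, e.g., \cite{Fy}.

\subsection{The Gaussian field}
Let $(g_\alpha)$ be independent standard Gaussian variables, indexed by multi-indices, and define
\[
f(x)=\frac{e^{-|x|^2/2}}{\sqrt n}\sum_\alpha g_\alpha\frac{x^\alpha}{\sqrt{\alpha!}},\qquad F(x)=f(x)+f(-x).
\]
The series and its derivatives converge locally uniformly, almost surely and in $L^2$. Thus $f$ is a smooth centered Gaussian field, with
\[
\E f(x)f(x')=\frac1n\kappa(x-x'),\qquad\kappa(d)=e^{-|d|^2/2}.
\]
Differentiating, we get
\begin{equation}\label{eq:cov}
\E\,D^kf(x)[\mathbf u]\,D^lf(x')[\mathbf u']=\frac{(-1)^l}nD^{k+l}\kappa(x-x')[\mathbf u,\mathbf u']
\end{equation}
for a $k$-tuple $\mathbf u$ and an $l$-tuple $\mathbf u'$ of vectors. A derivative of $\kappa$ at $d$ in unit directions $u_1,\dots,u_j$, with $j\le8$, equals $\kappa(d)$ times a signed sum of boundedly many products of the numbers $\ip d{u_i}$ and $\ip{u_i}{u_{i'}}$. Hence, for $k,l\le4$ and tuples of unit vectors,
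\begin{equation}\label{eq:decay}
\big|\E\,D^kf(x)[\mathbf u]\,D^lf(x')[\mathbf u']\big|\le\frac{C_1}ne^{-|x-x'|^2/4}.
\end{equation}

For the rest of the section $m=\lfloor\sqrt R\rfloor$, and ``for large $R$'' means for all $R$ greater than a universal constant. Given an orthonormal pair $(e,e')$, we call the points
\[
x_j=R\Big(\cos\frac{\pi j}m\;e+\sin\frac{\pi j}m\;e'\Big),\qquad j=1,\dots,2m,
\]
the \emph{polygon} of $(e,e')$. We have $x_{j+m}=-x_j$ for $j\le m$, and
\begin{equation}\label{eq:sep}
|x_j-x_l|\ge2R\sin\frac\pi{2m}\ge\frac{2R}m\ge2m\qquad(j\ne l).
\end{equation}

\subsection{Regular vertices}
We do not bound the derivatives of $F$ on the whole sphere of radius $R$. It will be enough to bound them near half of the vertices of every polygon.

\begin{lemma}\label{lem:regular}
There is a universal constant $A\ge1$ such that for large $R$, the following holds with probability at least $\frac34$. For the polygon of every orthonormal pair, at least $m/2$ of the indices $j\in\{1,\dots,m\}$ satisfy
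\begin{equation}\label{eq:good}
\|D^kF(x)\|\le A\qquad\text{for }0\le k\le3\text{ and }|x-x_j|\le2.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\R^n$, let
\[
Z(a)=\max_{0\le k\le3}\ \sup_{|x-a|\le3}\|D^kf(x)\|.
\]
We claim that $\E Z(a)\le C_2$. Fix $k\le3$, and consider the process $X=D^kf(x)[u_1,\dots,u_k]$, indexed by $|x-a|\le3$ and unit vectors $u_i$. By multilinearity and \eqref{eq:decay}, applied to derivatives of orders $k$ and $k+1$, its increments have $L^2$-norm at most
\[
\frac C{\sqrt n}\Big(|x-x'|^2+\sum_{i=1}^k|u_i-u_i'|^2\Big)^{1/2}.
\]
These are the increments of $Cn^{-1/2}(\ip{\gamma_0}{x-a}+\sum_i\ip{\gamma_i}{u_i})$, where the $\gamma_i$ are independent standard Gaussian vectors in $\R^n$. Since $\E|\gamma_i|\le\sqrt n$, the Sudakov--Fernique inequality gives $\E\sup X\le6C$. By symmetry, $\E\sup|X|\le\E|X_{t_0}|+2\E\sup X$ for any index $t_0$, and $\E|X_{t_0}|\le\sqrt{C_1}$. Summing over $k$ proves the claim.

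Now fix a polygon. The sum $\sum_{j=1}^{2m}Z(x_j)$ is the supremum of the centered Gaussian variables
\[
\sum_{j=1}^{2m}\pm D^{k_j}f(x_j')[\mathbf u_j],
\]
taken over all signs, orders $k_j\le3$, points with $|x_j'-x_j|\le3$ and tuples $\mathbf u_j$ of unit vectors. By \eqref{eq:decay} and \eqref{eq:sep}, for large $R$ each of them has variance at most
\[
\frac{2mC_1}n\Big(1+2me^{-(2m-6)^2/4}\Big)\le\frac{4mC_1}n.
\]
Put $C_3=2C_2+\sqrt{8C_1}$. Then \eqref{eq:conc} yields
\begin{equation}\label{eq:sumZ}
\mathbb P\Big(\sum_{j=1}^{m}\big(Z(x_j)+Z(-x_j)\big)>C_3m\Big)\le e^{-mn}.
\end{equation}
Let $A=\max(2C_3,1)$. Outside the event in \eqref{eq:sumZ}, at least $m/2$ indices satisfy $Z(x_j)+Z(-x_j)\le A$. For these indices, the derivatives of $F$ of order at most $3$ are bounded by $A$ on the ball of radius $3$ around $x_j$.

The orthonormal pairs form a subset of $\sqrt2B_2^{2n}$, which contains a $\frac1R$-net with at most $(4R)^{2n}$ elements. For large $R$ we have $(4R)^{2n}e^{-mn}\le\frac14$, so with probability at least $\frac34$ the preceding conclusion holds for all pairs in the net. Finally, if two pairs are at distance at most $\frac1R$ in $\R^{2n}$, then corresponding vertices of their polygons are at distance at most $1$. This gives \eqref{eq:good} for every pair.
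\end{proof}

\subsection{Hessians along a polygon}
Let $E$ be a subspace of dimension $r$, where $2\le r\le n-1$, and put $s=n-r$. Fix an orthonormal pair in $E$, and let $x_1,\dots,x_{2m}$ be its polygon. For $j\le m$, let $M_j(E)$ be the $(r-1)\times s$ matrix of the bilinear form $D^2F(x_j)$ on $(E\cap x_j^\perp)\times E^\perp$, with respect to fixed orthonormal bases of these two spaces.

\begin{lemma}\label{lem:hessian}
For large $R$, the probability that $\|M_j(E)\|\le\frac1{25}$ for at least $m/2$ of the indices $j\in\{1,\dots,m\}$ is at most $e^{-mrs/7}$.
\end{lemma}

\begin{proof}
For $j\le2m$, let $N_j$ be the corresponding matrix of $D^2f(x_j)$, where we use the same bases for $j$ and $j+m$. Then $M_j(E)=N_j+N_{j+m}$.

Let $v,v'\in E$, $z,z'\in E^\perp$ and $d=x_j-x_l\in E$. The function $\kappa$ is the product of a function on $E$ and a function on $E^\perp$, so \eqref{eq:cov} becomes
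\[
n\,\E\,D^2f(x_j)[v,z]\,D^2f(x_l)[v',z']
=\kappa(d)\big(\ip v{v'}-\ip dv\ip d{v'}\big)\ip z{z'}.
\]
Write $\frac1n\Sigma$ for the covariance matrix of $(N_1,\dots,N_{2m})$, and divide $\Sigma$ into $2m\times2m$ blocks. The diagonal blocks are identity matrices. The $(j,l)$ block is the Kronecker product of a compression of $\kappa(d)(I-d\otimes d)$ with the identity of $E^\perp$, so its operator norm is at most $(1+|d|^2)\kappa(d)$. By \eqref{eq:sep}, for large $R$ the norms of the off-diagonal blocks in each row add up to at most $\frac12$. Since $\Sigma$ is symmetric, it follows that $\|\Sigma-I\|\le\frac12$, and so $\Sigma\ge\frac12I$. For any $(r-1)\times s$ matrices $B_1,\dots,B_m$, we therefore have
\[
\Var\sum_{j=1}^m\ip{B_j}{N_j+N_{j+m}}_{HS}\ge\frac1n\sum_{j=1}^m\|B_j\|_{HS}^2.
\]
In other words, the joint covariance matrix of the $M_j(E)$, and of any subfamily of them, is at least $\frac1nI$.

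Since $\max(r-1,s)\ge\frac{n-1}2\ge\frac n3$, Lemma \ref{lem:small} applies to every subfamily with $h=\lceil m/2\rceil$ members. There are at most $2^m$ such subfamilies. Writing $q=(r-1)s$ and noting that $q\ge\max(1,rs/2)$, we bound the required probability by
\[
2^me^{-mq}\le e^{-0.3mq}\le e^{-mrs/7}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twisting}]
Let $\mathcal N_r$, for $2\le r\le n-1$, be the families of Lemma \ref{lem:net} with $\tau=1/(300AR)$, and fix an orthonormal pair in each of their members. We have $|\mathcal N_r|\le(1000AR)^{r(n-r)}$. Moreover, $1000ARe^{-m/7}\le\frac14$ for large $R$. Hence the probability that the event of Lemma \ref{lem:hessian} occurs for some member of some $\mathcal N_r$ is at most
\[
\sum_{r=2}^{n-1}\big(1000ARe^{-m/7}\big)^{r(n-r)}\le\sum_{r\ge2}4^{-r}<\frac14.
\]
We may thus fix a realization of $F$ for which none of these events occurs and the conclusion of Lemma \ref{lem:regular} holds. We claim that the even function $G=F/A$ is $(b,R)$-twisting, with $b=1/(50A)$.

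Let $E$ have dimension $r$, where $2\le r\le n-1$. Write $E=UE_0$ with $E_0\in\mathcal N_r$, $U\in O_n$ and $\|U-I\|\le\tau$, and consider the polygon chosen in $E_0$. At least $m/2$ indices $j\le m$ satisfy \eqref{eq:good}, whereas fewer than $m/2$ satisfy $\|M_j(E_0)\|\le\frac1{25}$. So there are an index $j$ satisfying \eqref{eq:good} and unit vectors $v_0\in E_0\cap x_j^\perp$, $z_0\in E_0^\perp$ with
\[
D^2F(x_j)[v_0,z_0]>\frac1{25}.
\]
Put $x_0=Ux_j$, $v=Uv_0$ and $z=Uz_0$. Then $x_0\in E$, $|x_0|=R$, $v\in E\cap x_0^\perp$ and $z\in E^\perp$. Since $|x_0-x_j|\le\tau R\le1$, condition \eqref{eq:regular} for $G$ follows from \eqref{eq:good}. The same bounds give
\[
D^2F(x_0)[v,z]\ge\frac1{25}-A\tau R-2A\tau\ge\frac1{25}-\frac1{100}\ge\frac1{50},
\]
which is \eqref{eq:twist}.
\end{proof}

\section{The main results and some consequences}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:BG}]
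Let $b,R_0$ be as in Proposition \ref{prop:twisting}, and set $R_1=\max(R_0,200/b^2)$. Given $n\ge3$ and $\varepsilon\in(0,1]$, apply Propositions \ref{prop:twisting} and \ref{prop:body} with $R=R_1/\sqrt\varepsilon$. We obtain $K\in\mathcal K^n_s$ with $B_2^n\subset K\subset(1+\varepsilon)B_2^n$ and
\[
\sh(K)\ge1+c\varepsilon,\qquad c=\Big(\frac{b^2}{2000R_1}\Big)^2.
\]
This is Theorem \ref{thm:main}. The case $\varepsilon=1$ gives the lower bound in Theorem \ref{thm:BG}, and the upper bound is the result of \cite{CL} quoted in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
Let $K_n$ be the bodies of Theorem \ref{thm:main}, and let $H$ be the ultraproduct of the Euclidean spaces $\R^n$ along a free ultrafilter $\mathcal U$. This is an infinite-dimensional Hilbert space, and $\|(x_n)\|=\lim_{\mathcal U}\|x_n\|_{K_n}$ is a norm on it satisfying $(1+\varepsilon)^{-1}|x|\le\|x\|\le|x|$.

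A bounded projection on $H$ of finite rank $r\ge2$ has the form $P=\sum_{i=1}^ru_i\otimes v_i$, where $\ip{u_i}{v_j}=\delta_{ij}$. Choose representatives $(u_{i,n})$ and $(v_{i,n})$ of these vectors. The $r\times r$ matrices $(\ip{u_{i,n}}{v_{j,n}})$ tend to the identity along $\mathcal U$. Correcting the $v_{j,n}$ by the inverse matrices, we may assume that they equal the identity for all $n$ in a set belonging to $\mathcal U$. For such $n>r$, the operator $P_n=\sum_iu_{i,n}\otimes v_{i,n}$ is a nontrivial projection. As $P$ is the ultraproduct of the $P_n$, its norm on $(H,\|\cdot\|)$ equals $\lim_{\mathcal U}\|P_n\|_{K_n}\ge1+c\varepsilon$.

It remains to pass to a separable subspace. By a theorem of Lindenstrauss \cite{Li}, every separable subspace of a reflexive space is contained in a separable subspace which is the range of a projection of norm one. Let $\Pi$ be such a projection of $(H,\|\cdot\|)$ onto a separable infinite-dimensional subspace $H_0$. If $P$ is a projection on $H_0$ of finite rank at least $2$, then $P\Pi$ is a projection on $H$ with the same rank and the same norm. Thus $H_0$ has the required property. The statement about bases follows by considering the second partial sum projection.
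\end{proof}

\subsection{Polytopes}
Since the gap does not depend on $n$, it survives a rather coarse approximation of the body.

\begin{corollary}\label{cor:polytope}
For every $n\ge3$ there is a symmetric polytope $Q\subset\R^n$ with at most $C^n$ vertices and $\sh(Q)\ge1+c/2$.
\end{corollary}

\begin{proof}
Take $K$ with $\sh(K)\ge1+c$, where $c\le1$. Let $\mathcal N$ be a $\frac c4$-net of $\partial K$ in the norm $\|\cdot\|_K$ with at most $(1+8/c)^n$ points, and let $Q=\conv(\pm\mathcal N)$. Then $(1-\frac c4)K\subset Q\subset K$, so $\sh(Q)\ge(1-\frac c4)(1+c)\ge1+\frac c2$.
\end{proof}

\begin{remark}
Polynomially many vertices do not suffice. Schechtman and Tomczak-Jaegermann \cite{SchT} proved that for every $\delta>0$, an $n$-dimensional subspace of $\ell_\infty^N$ contains a $(1+\delta)$-isomorphic copy of $\ell_\infty^k$, with $k$ of order $c(\delta)\sqrt n/(\log N\log\log N)$. Such a copy of $\ell_\infty^2$ is the range of a projection of norm at most $1+\delta$, by the Hahn--Banach theorem. Taking adjoints shows that $\sh(Q)=\sh(Q^\circ)$. Hence a symmetric polytope with $2N$ vertices and $\sh(Q)>1+\delta$ must satisfy $\log N\log\log N\ge c'(\delta)\sqrt n$.
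\end{remark}

\subsection{Further remarks on the shadiness constant}
Theorem \ref{thm:main} is a dimension-free form of the density theorem of \cite{BG} near the Euclidean ball. There is no such statement near an arbitrary body. Indeed, by the blocking argument of James \cite{Ja}, a space within distance $2$ of $\ell_\infty^n$ contains a $(1+o(1))$-isomorphic copy of $\ell_\infty^2$ as $n\to\infty$, and so its shadiness constant tends to $1$.

The upper bound in Theorem \ref{thm:BG} can be lowered in high dimensions. Dvoretzky's theorem provides almost Euclidean planes, and the projection constant of $\ell_2^2$ is $4/\pi$ \cite{Gr}. Therefore
\[
c\le\liminf_{n\to\infty}\rho_n\le\limsup_{n\to\infty}\rho_n\le\frac4\pi-1.
\]
We do not know whether the sequence $\rho_n$ converges.

\end{document}
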